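# The steady state and the mixing time of stochastic sandpiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the stochastic sandpile model (SSM) of Chan, Marckert and Selig, each edge at a toppling vertex carries away a grain with probability $p$. We give an exact formula for the steady state on every finite graph. With $n$ non-sink vertices, the weight of a state is its probability of passing a randomised burning algorithm, divided by $p^n$ times the number of spanning trees. On the complete graph, it follows that the heights are asymptotically uniform on $[(1-p)n,n]$. We then prove that the mixing time is linear in the volume on Euclidean balls and tori of every dimension, and is $O(n\log^2 n)$ on graphs of bounded degree. Both main theorems extend to the Manna model, which mixes on balls and tori within $(1+o(1))n$ steps. To our knowledge, linear mixing of a stochastic sandpile had been proved only in dimension one.

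## 1 Introduction

Bak, Tang and Wiesenfeld [1] proposed the sandpile as a simple system that drives itself to a critical state. Grains are dropped one by one on the vertices of a graph. A vertex holding too many grains *topples*, passing grains to its neighbours, and grains that reach a distinguished *sink* are lost. Two basic questions about this Markov chain are what its steady state is, and how long the chain takes to reach it.

For the Abelian sandpile model (ASM), where a toppling sends one grain along every edge, both questions are well understood. Dhar [7] showed that the steady state is uniform on the recurrent states. These are recognised by his burning algorithm and counted by spanning trees. They also form a group, which Jerison, Levine and Pike [12] used to study the mixing time. On a two-dimensional torus with $n$ vertices, that time has order $n\log n$ [11].

The group is lost when topplings are random. We consider two such models.

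- In the *stochastic sandpile model* (SSM) of Chan, Marckert and Selig [5], each edge at the toppling vertex is used independently with probability $p\in(0,1)$.
- In the Abelian version of the *Manna model* [14, 8], often also called the stochastic sandpile, a vertex with at least two grains sends two of them along independently chosen edges.

For the SSM, most of what is known concerns the support of the steady state. It was described through orientations in [5]. Selig [17] identified it on complete graphs with the lattice points of a polytope and gave a burning algorithm for those graphs; see [18] for complete bipartite graphs. Beck-Tiefenbach and Kaiser [2] computed the stationary probabilities on a path for $p=1/2$. For the Manna model, Sadhu and Dhar [16] treated short intervals, and Campailla and Forien [3] found an exact sampler on general graphs.

Less is known about mixing. Campailla, Kaiser, Sava-Huss and Überbacher [4] recently proved that the Manna model on an interval of length $n$ satisfies
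$$\big(\tfrac12-o(1)\big)n\le t_{\rm mix}(\varepsilon)\le\Big(\frac4\varepsilon+\frac{\log 2}{2\log(5/3)}+o(1)\Big)n .$$
We know of no such result in higher dimensions, or for the SSM. For the related activated random walk, whose particles move one at a time, Levine and Liang [13] proved linear mixing on Euclidean balls, and Hoffman, Johnson, Junge and Meisel [10] proved cutoff on intervals.

This paper addresses both questions on general graphs. Section 2 defines the models and collects the tools we need. In Section 3 we introduce a randomised burning algorithm and prove that the steady state of the SSM is
$$\pi(c)=\frac{\mathbb P(\text{the algorithm accepts }c)}{p^n\cdot\#\{\text{spanning trees}\}}$$
(Theorem 5). We deduce the limiting height distribution on complete graphs (Corollary 8). Section 4 contains our main result, a bound on the mixing time of both models on graphs of bounded degree (Theorem 9). On $d$-dimensional balls and tori it gives $(2d-1+o(1))n$ for the SSM and $(1+o(1))n$ for the Manna model, and the order $n$ is correct (Corollary 10). In particular, any fixed amount of randomness in the topplings removes the logarithm found in [11]. Section 5 lists some questions that remain open.

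## 2 Preliminaries

Throughout, $G$ is a finite connected graph with vertex set $V\cup\{0\}$, where $0$ is the sink and $|V|=n$. Multiple edges are allowed and loops are not. For $x\in V$, let $\mathrm{out}(x)$ be the set of edges at $x$, directed away from $x$, and let $\alpha_x\in\mathbb Z^V$ be the unit vector at $x$. Vectors are compared coordinatewise, and $|\cdot|$ is the $\ell^1$ norm.

The reduced Laplacian is
$$\Delta f(x)=\sum_{(x,y)\in\mathrm{out}(x)}\big(f(x)-f(y)\big),\qquad\text{with } f(0)=0.$$
Its determinant is the number $\kappa(G)$ of spanning trees.

### 2.1 The two models

A *configuration* is a vector $\sigma\in\mathbb Z^V$; it will be useful to allow negative heights. Put $c^{\max}_x=\deg x-1$ for the SSM and $c^{\max}_x=1$ for the Manna model. A vertex $x$ is *unstable* if $\sigma_x>c_x^{\max}$, and $\sigma$ is *stable* if $\sigma\le c^{\max}$. A *state* is a non-negative stable configuration.

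In the SSM, a toppling at $x$ sends one grain along each edge of $\mathrm{out}(x)$ independently with probability $p$. In the Manna model, it sends two grains along independent uniform edges of $\mathrm{out}(x)$. In both cases at most $c_x^{\max}+1$ grains leave $x$, and every edge of $\mathrm{out}(x)$ carries the same mean number $p_x$ of grains. This number is $p$ for the SSM and $2/\deg x$ for the Manna model.

A step of the Markov chain adds a grain at a uniform vertex of $V$, then topples unstable vertices until none is left. Let $Q$ be its transition matrix. The state $c^{\max}$ can be reached from every state, so there is a unique stationary distribution $\pi$, the *steady state*. We write
$$d(t)=\max_c\|Q^t(c,\cdot)-\pi\|_{\rm TV},\qquad t_{\rm mix}(\varepsilon)=\min\{t:d(t)\le\varepsilon\}.$$
Statements apply to both models unless one is named.

### 2.2 Instructions and odometers

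Give each $x\in V$ an infinite sequence of *instructions*, all independent, the $k$-th of which specifies the outcome of the $k$-th toppling at $x$. For $u\in\mathbb Z_+^V$, execute the first $u_y$ instructions at every vertex $y$. Let $L(u)_x$ be the number of grains sent by $x$ minus the number received by $x$. These topplings turn $\sigma$ into $\sigma-L(u)$, and
$$u\le u'\ \text{ and }\ u_x=u'_x\quad\Longrightarrow\quad L(u)_x\ge L(u')_x. \tag{1}$$

We have $\mathbb E L(u)=Mu$, where $M=\Delta\,\mathrm{diag}(p_x)$. The matrix $M^{-1}$ has non-negative entries, and $\det M=\kappa(G)\prod_xp_x$. By the law of large numbers, for each $y\in\mathbb R_+^V$,
$$L(\lfloor Ry\rfloor)/R\to My\quad\text{almost surely as }R\to\infty. \tag{2}$$
Taking $y=M^{-1}\mathbf 1$ shows that all coordinates of $L(u)$ can be made arbitrarily large at once.

The next lemma is the standard least action principle (see e.g. [15]).

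**Lemma 1.** *Almost surely, there is a least $u\in\mathbb Z_+^V$ such that $\sigma-L(u)$ is stable. This vector $u_\sigma$ counts the topplings in every stabilisation of $\sigma$, and it is non-decreasing in $\sigma$.*

*Proof.* By (2), some $u$ makes $\sigma-L(u)$ stable. A sequence of topplings of unstable vertices cannot exceed any such $u$. Indeed, by (1), the first vertex to do so would be stable when it toppled. The sequence therefore ends, at a stabilising vector below all others. Monotonicity follows from minimality. ∎

We call $u_\sigma$ the *odometer*, and set $\mathrm{Stab}(\sigma)=\sigma-L(u_\sigma)$. Adding grains keeps unstable vertices unstable. As usual, we may therefore run $t$ steps of the chain by adding all $t$ grains first and stabilising once.

### 2.3 The Green function

Let $g=\Delta^{-1}$, a symmetric non-negative matrix, and extend it by $g(0,\cdot)=0$. For $x\in V$ and a directed edge $e=(w,w')$, put
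$$\Gamma(e,x)=g(w',x)-g(w,x),\qquad h(x)=\sum_{y\in V}g(x,y),\qquad H=\min_{x\in V}h(x).$$
Thus $h(x)$ is the mean time to reach the sink from $x$, for the walk that crosses each edge at rate one.

**Lemma 2.** *Suppose that $G[V]$ is connected and that $\deg x\le D$ on $V$. For all $x,y\in V$ and $f:V\to\mathbb R_+$:*

1. *$|\Gamma(e,x)|\le1$, $\ g(y,x)\le g(x,x)$, $\ 1/D\le g(x,x)\le\sqrt{2h(x)}$, and $1/D\le h(x)\le n^2$;*
2. *$\sum_w g(y,w)h(w)^{-3/2}\le3H^{-1/2}$;*
3. *$\sum_wg(y,w)\sum_{e\in\mathrm{out}(w)}\Gamma(e,x)^2\le2g(x,x)g(y,x)$;*
4. *$\sum_wg(y,w)\sum_{e\in\mathrm{out}(w)}\big(\sum_x|\Gamma(e,x)|f(x)\big)^2\le4(1+\log n)\|gf\|_\infty^2$.*

*Proof.* (1) The function $g(\cdot,x)$ is the voltage of a unit current from $x$ to the sink. It is largest at $x$, and no edge carries more than unit current. The effective resistance $g(x,x)$ lies between $1/D$ and $n$. Summing the voltage along a simple path from $x$ to the sink gives
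$$h(x)\ge\sum_{i\ge0}(g(x,x)-i)_+\ge g(x,x)^2/2.$$

(2) Let $\chi(0)=0$ and $\chi'(r)=\max(r,H)^{-3/2}$. Since $\chi$ is concave and $\Delta h=1$, we have $\Delta(\chi\circ h)\ge h^{-3/2}$. Apply $g$ and use $\chi\le3H^{-1/2}$.

(3) Let $\gamma=g(\cdot,x)/g(x,x)$. This function takes values in $[0,1]$, equals $1$ at $x$, and satisfies $\Delta\gamma=0$ on $V\setminus\{x\}$. Hence $\chi'(\gamma)\Delta\gamma=0$ on $V$ whenever $\chi'(1)=0$. For $\chi(r)=2r-r^2$ we obtain
$$\Delta(\chi\circ\gamma)(w)=\sum_{(w,w')\in\mathrm{out}(w)}(\gamma(w')-\gamma(w))^2.$$
Apply $g$ and use $\chi(r)\le 2r$.

(4) Now take $\chi(r)=r(1-\log r)$, so that $\chi(0)=\chi'(1)=0$ and $\chi''(r)=-1/r$. Taylor's formula gives
$$\Delta(\chi\circ\gamma)(w)\ge\frac12\sum_{(w,w')\in\mathrm{out}(w)}\frac{(\gamma(w')-\gamma(w))^2}{\gamma(w')+\gamma(w)}.$$
The tangent at $1/n$ gives $\chi(r)\le r\log n+1/n$. Write $\bar g(e,x)=g(w,x)+g(w',x)$ for $e=(w,w')$. Applying $g$, we get
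$$\sum_wg(y,w)\sum_{e\in\mathrm{out}(w)}\frac{\Gamma(e,x)^2}{\bar g(e,x)}\le2g(y,x)\log n+\frac{2g(x,x)}n .$$
By Cauchy–Schwarz,
$$\Big(\sum_x|\Gamma(e,x)|f(x)\Big)^2\le2\|gf\|_\infty\sum_x\frac{\Gamma(e,x)^2}{\bar g(e,x)}f(x).$$
Combine the last two inequalities, using $g(x,x)f(x)\le\|gf\|_\infty$. ∎

## 3 The steady state

### 3.1 A randomised burning algorithm

We now use the instructions backwards. To *untopple* $x$ is to read its next instruction and pull the indicated grains towards $x$, the sink having an unlimited supply. Untoppling each vertex $x$ exactly $v_x$ times turns $c$ into $c+L(v)$.

A vector $v\in\mathbb Z_+^V\setminus\{0\}$ is *forbidden* for a state $c$ if $c+L(v)$ is stable. Forbidden vectors are random analogues of the forbidden subconfigurations of the ASM. There are infinitely many candidates, but the following algorithm tests them all in finite time.

**Algorithm 3** (Randomised burning algorithm). Input: a state $c$. Start with $v=0$.

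- **Step 1.** While some $x\in V$ is stable in $c+L(v)$, increase $v_x$ by one.
- **Step 2.** While some $x$ with $v_x>0$ is unstable in $c+L(v)$, decrease $v_x$ by one. We say that an instruction at $x$ is *burned*.
- **Step 3.** Accept if $v=0$.

**Proposition 4.** *Almost surely, Algorithm 3 terminates, and it accepts $c$ if and only if no vector is forbidden for $c$.*

*Proof.* By (2), there is a vector $u^*$ such that every vertex is unstable in $c+L(u^*)$. By (1), Step 1 never exceeds $u^*$. It therefore ends at some vector $u$.

Let $v'$ be forbidden, and suppose that $W=\{x:v'_x>u_x\}$ is non-empty. Compared with $u$, the vector $v'$ uses more instructions in $W$ and no more outside $W$. Its net flow out of $W$ is thus at least as large, so
$$\sum_{x\in W}(c+L(v'))_x\ge\sum_{x\in W}(c+L(u))_x>\sum_{x\in W}c^{\max}_x .$$
This contradicts the stability of $c+L(v')$. Hence $v'\le u$. By (1), Step 2 preserves the inequality $v\ge v'$, so the algorithm rejects.

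Conversely, suppose that Step 2 ends at $v\ne0$. The vertices with $v_x>0$ are then stable in $c+L(v)$. Those with $v_x=0$ have height at most $c_x$, so they are stable too. Thus $v$ is forbidden. ∎

### 3.2 Statement of the result and consequences

Let $\beta(c)$ be the probability that Algorithm 3 accepts $c$.

**Theorem 5.** *On every graph $G$, we have $\pi(c)=\beta(c)/\det M$ for all states $c$. In particular, the steady state of the SSM is*
$$\pi(c)=\frac{\beta(c)}{p^n\,\kappa(G)}.$$

The proof also applies when $p=1$. Then $\beta$ takes only the values $0$ and $1$, and we recover Dhar's theorem that $\pi$ is uniform on $\kappa(G)$ states.

For $A\subseteq V$, let $G_A$ be obtained by merging $V\setminus A$ into the sink, and let $\pi_A$ be its steady state.

**Corollary 6.**

1. *If $c\le c'$ are states, then $\pi(c)\le\pi(c')\le1/\det M$.*
2. *For every partition $V=A\sqcup B$,*
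$$\pi(c)\le\frac{\kappa(G_A)\kappa(G_B)}{\kappa(G)}\,\pi_A(c|_A)\,\pi_B(c|_B).$$
3. *For the SSM, $\pi(c_x=i)\le p^{-1}g(x,x)\,\mathbb P\big(\mathrm{Bin}(\deg x,p)\ge\deg x-i\big)$.*

*Proof.* A vector forbidden for $c'$ is forbidden for $c$, which gives the first claim. A vector forbidden for $c|_A$ in $G_A$ is forbidden for $c$ in $G$, since the vertices of $B$ only lose grains. The instructions in $A$ and in $B$ are independent, and the second claim follows.

For the third, take $A=\{x\}$ and sum over $c|_B$. Cramer's rule gives $\kappa(G_B)/\kappa(G)=g(x,x)$. A single vertex is accepted exactly when its first untoppling makes it unstable. ∎

**Example 7.** Consider the SSM on the path $1,\dots,n$, with both ends joined to the sink. Let $c$ have no grain at $j$ and one grain everywhere else. We claim that $c$ is accepted if and only if the first instruction uses the left edge at every $i\le j$, and the right edge at every $i\ge j$.

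Suppose this holds, and let $I$ be a maximal interval in the support of some $v\neq0$. Then $I$ gains at least $1+\mathbf 1_{j\in I}$ grains, so $v$ is not forbidden.

Conversely, $\alpha_j$ is forbidden unless $j$ uses both edges. If it does, suppose by symmetry that some $i<j$ misses its left edge, and take the largest such $i$. If $i$ also misses its right edge, then $\alpha_i$ is forbidden. Otherwise the indicator of $[i,l]$ is forbidden, where $l$ is the first vertex after $i$ that equals $j$ or misses its right edge.

Hence $\beta(c)=p^{n+1}$ and $\pi(c)=p/(n+1)$. For $p=1/2$, this is the formula of [2].

We next turn to the complete graph $K_n^0$ on $V\cup\{0\}$, the setting of [17].

**Corollary 8.** *For the SSM on $K_n^0$ with $p$ fixed, with $\pi$-probability tending to one,*
$$\sup_{0\le r\le1}\Big|\frac1n\#\{x:c_x\le(1-p+pr)n\}-r\Big|=O\big((n^{-1}\log n)^{1/4}\big).$$

*Proof.* Here $\kappa=(n+1)^{n-1}$ and $g(x,x)=2/(n+1)$. Let $m=\lceil pn+\sqrt{2n\log n}\,\rceil$ and $I=\{n-m,\dots,n-1\}$. Corollary 6(3) and Hoeffding's inequality give $\pi(I^V)=1-O(n^{-3})$. By Corollary 6(1),
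$$\pi(c)\le p^{-n}(n+1)^{1-n}=e^{O(\sqrt{n\log n})}\,m^{-n}.$$
Under the uniform measure on $I^V$, the empirical distribution function deviates from its mean by more than $\delta$ with probability at most $2e^{-2n\delta^2}$. This is the Dvoretzky–Kiefer–Wolfowitz inequality. Take $\delta$ to be a large multiple of $(n^{-1}\log n)^{1/4}$. ∎

### 3.3 Proof of Theorem 5

The argument is a multi-parameter form of time reversal for random walks [9, Chapter XII]. A determinant plays a similar role in the multivariate ballot theorem of Chaumont and Liu [6].

Fix a configuration $\sigma$, a state $c$ and $u\in\mathbb Z_+^V$. By Lemma 1, we have $u_\sigma=u$ and $\mathrm{Stab}(\sigma)=c$ if and only if
$$\sigma-L(u)=c,\quad\text{and }\sigma-L(u-v)\text{ is unstable for all }v\ne 0\text{ with }0\le v\le u .$$
Reverse the order of the first $u_x$ instructions at each $x$. This preserves their law, and the reversed instructions have net flow $L'(v)=L(u)-L(u-v)$ for $v\le u$. The condition becomes: $c+L'(u)=\sigma$, and $c+L'(v)$ is unstable for all non-zero $v\le u$. Let $E_u$ be the event that no $v\le u$ is forbidden for $c$. We have shown that
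$$\mathbb P(\mathrm{Stab}(\sigma)=c)=\sum_{u\in\mathbb Z_+^V}\mathbb P\big(c+L(u)=\sigma,\ E_u\big). \tag{3}$$

Let $\pi_R$ be the law of $\mathrm{Stab}(\sigma)$ when $\sigma$ is uniform on $\Lambda_R=\{R,\dots,2R-1\}^V$. Adding a grain changes the law of $\sigma$ by at most $1/R$ in total variation, so $\|\pi_RQ-\pi_R\|_{\rm TV}\le1/R$. By uniqueness of the steady state, $\pi_R\to\pi$.

On the other hand, averaging (3) over $\Lambda_R$ gives
$$\pi_R(c)=\int_{\mathbb R_+^V}\mathbb P\big(c+L(\lfloor Ry\rfloor)\in\Lambda_R,\ E_{\lfloor Ry\rfloor}\big)\,dy .$$
For almost every $y$, all coordinates of $y$ are positive and $My$ is not on the boundary of $[1,2]^V$. For such $y$, the events $E_{\lfloor Ry\rfloor}$ decrease to the event that no vector is forbidden. By (2) and Proposition 4, the integrand tends to $\beta(c)\mathbf 1\{My\in[1,2]^V\}$.

To dominate the integrand, write $u=\lfloor Ry\rfloor$. Since $M$ is invertible, there are $y_0,\delta>0$, independent of $R$, with the following property: if $|y|\ge y_0$ and $c+L(u)\in\Lambda_R$, then $|L(u)-Mu|\ge\delta|u|$. By Hoeffding's inequality, this has probability exponentially small in $|y|$, uniformly in $R\geq 1$.

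The set $M^{-1}[1,2]^V$ lies in $\mathbb R_+^V$ and has volume $1/\det M$. Dominated convergence now gives $\pi(c)=\beta(c)/\det M$. ∎

## 4 The mixing time

### 4.1 Statement of the result and consequences

In this section $n\ge2$, the graph $G[V]$ is connected, and $\deg x\le D$ for all $x\in V$. The degree of the sink is unrestricted. Let $b=\max_xc_x^{\max}$, so that $b\le D-1$ for the SSM and $b=1$ for the Manna model. Recall that $H$ is the least mean hitting time of the sink.

**Theorem 9.** *There is a constant $C$, depending only on $D$ and (for the SSM) on $p$, such that*
$$d(t)\le\frac1n\qquad\text{for all}\quad t\ge\Big(b+\frac{C\log^2n}{H^{1/6}}\Big)n .$$

Since $H\ge1/D$, the mixing time is always $O(n\log^2n)$. It is at most $(b+o(1))n$ as soon as $H/\log^{12}n\to\infty$.

By the *ball* we mean $V=\{x\in\mathbb Z^d:\|x\|_2<\ell\}$, with all other lattice points merged into the sink. By the *torus* we mean $(\mathbb Z/\ell\mathbb Z)^d$, with one vertex as the sink.

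**Corollary 10.** *Fix $d\ge1$ and $\varepsilon\in(0,1)$. On the ball and on the torus, as $\ell\to\infty$,*
$$(d-o(1))\,n\le t_{\rm mix}(\varepsilon)\le(2d-1+o(1))\,n\qquad\text{for the SSM},$$
$$n/50\le t_{\rm mix}(\varepsilon)\le(1+o(1))\,n\qquad\text{for the Manna model}.$$
*In particular, the one-dimensional SSM has cutoff at time $n$.*

*Proof.* On the ball, the maximum principle gives $h(x)\ge(\ell^2-\|x\|_2^2)/(2d)$. If $\|x\|_2>\ell/2$, then $x$ has a neighbour $x'$ with $\|x'\|_2^2\le\ell^2-\ell/\sqrt d+1$, and $h(x)\ge h(x')/(2d)$. So $H$ is at least of order $\ell$.

On the torus, $\Delta h=1$ shows that $h$ is smallest at a neighbour of the sink, and that its values at these neighbours sum to $n$. By symmetry, $H=n/(2d)$. Theorem 9 gives both upper bounds.

A recurrent state of the SSM has at least as many grains as $G[V]$ has edges [5, 17]. From the empty state, the chain thus needs $(d-o(1))n$ steps to reach the support of $\pi$.

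For the Manna model with $d=1$, the lower bound follows from the result of [4] quoted in the introduction. (Their chain idles with probability $O(1/n)$ per step, which does not affect this deduction.) Let $d\ge2$, and let $P$ be the matrix of simple random walk killed outside a set of $n$ points of $\mathbb Z^d$. Then
$$\log\det M=n\log2-\sum_{k\ge1}\frac{\operatorname{tr}P^k}k .$$
The sum of the coordinates performs a simple random walk on $\mathbb Z$. Its return probabilities $r_k$ satisfy $\sum_kr_k/k=\log2$, and $P^k(x,x)\le r_k$. Moreover $P^2(x,x)\le r_2-1/4$. Hence $\det M\ge e^{n/8}$.

On the torus, contract all vertices with a zero coordinate into the sink. This does not increase $\kappa$, so the same estimate gives $\det M\ge e^{n/8-o(n)}$. At most $e^{n/10}$ states have at most $n/50$ grains. By Corollary 6(1), they have total weight $o(1)$, and the lower bound follows by starting from the empty state. ∎

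**Remark 11.** For $d\ge3$, the constant $2d-1$ cannot be lowered uniformly in $p$. On the ball $g(x,x)$ is bounded, so Corollary 6(3) gives $\mathbb E_\pi(c^{\max}_x-c_x)=O_d(p)$. Markov's inequality then yields $t_{\rm mix}(1/4)\ge(2d-1-O_d(p))n$.

The proof of Theorem 9 has two parts. We first show that every vertex topples many times, so that extra topplings can be inserted at almost no cost. We then use these topplings to cancel the effect of one additional grain. The first part plays the same role as the criterion of [10] that activated random walk is mixed once every site has been visited.

From now on, $c_0>0$ and the constants in $O(\cdot)$ depend only on $D$ and $p$.

### 4.2 Every vertex topples many times

**Lemma 12.** *Let $s>0$ and $t=\lceil(b+s)n\rceil$, and let $X$ consist of $t$ independent uniformly placed grains. Let $\tau\in\mathbb Z_+^V$ satisfy $|\tau|\le s\sqrt H/8$. With probability at least $1-4n\exp\big(-c_0\min(s,s^2)\sqrt H\big)$,*
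$$u_{X-\tau}(y)\ge s\,h(y)/8\qquad\text{for all }y\in V.$$

*Proof.* Write $g_y=g(y,\cdot)$. By Lemma 2(1), $\langle g_y,\tau\rangle\le sh(y)/4$. The variable $\langle g_y,X\rangle$ is a sum of independent terms in $[0,g(y,y)]$, and its mean is $th(y)/n$. By Bernstein's inequality, it is within $sh(y)/4$ of its mean, except with probability at most
$$2\exp\Big(-\frac{c_0s^2h(y)}{(1+s)\,g(y,y)}\Big). \tag{4}$$

Stabilise $X-\tau$ one toppling at a time, by a fixed rule, and let $u_j$ count the first $j$ topplings. A toppling at $x$ changes $\langle g_y,L(u_j)\rangle$ by an amount with mean $p_x\Delta g_y(x)=p_y\mathbf 1_{x=y}$. Therefore
$$Z^y_j=\langle g_y,L(u_j)\rangle-p_yu_j(y)$$
is a martingale. When $x$ topples, its squared increment is $O\big(\sum_{e\in\mathrm{out}(x)}\Gamma(e,y)^2\big)$.

Let $J$ be the first time that either the configuration is stable, or $p_xu_j(x)\ge(b+2+2s)h(x)$ for some $x$. Then $u_J=O((1+s)h)$. Summing Lemma 2(3) over its variable $y$, and renaming, gives
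$$\sum_xh(x)\sum_{e\in\mathrm{out}(x)}\Gamma(e,y)^2\le2g(y,y)h(y).$$
So the predictable bounds on the squared increments of $Z^y$ up to time $J$ sum to $O((1+s)g(y,y)h(y))$. By the Azuma–Hoeffding inequality, $|Z^y_J|\le sh(y)/4$, except with a probability again of the form (4). Since $h(y)/g(y,y)\ge\sqrt{H/2}$, all these estimates hold together with the stated probability, after decreasing $c_0$.

Suppose that they hold. A toppling never makes a height negative, so the configuration always dominates $-\tau$. This means that $L(u_J)\le X$, and so
$$p_yu_J(y)\le\langle g_y,X\rangle+sh(y)/4<(b+2+2s)h(y)\qquad\text{for all }y.$$
The configuration at time $J$ is therefore stable, and its heights are at most $b$. Hence
$$p_yu_J(y)\ge\langle g_y,X-\tau\rangle-b\,h(y)-sh(y)/4\ge sh(y)/4 .$$
As $p_y\le2$, the lemma follows. ∎

### 4.3 The toppling relations

We work in the convolution algebra $\ell^1(\mathbb Z^V)$ of signed measures on configurations, with norm $\|\cdot\|$. Write the unit mass at $\sigma$ as the monomial $a^\sigma=\prod_xa_x^{\sigma_x}$, and put $a_0=1$. We have $\|ff'\|\le\|f\|\|f'\|$, and probability measures have norm one.

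Adding a uniform grain is multiplication by $\bar a=\frac1n\sum_xa_x$. Moving a grain along $e=(x,y)$ is multiplication by $z_e=a_y/a_x$. Toppling $x$, whether or not it is unstable, is multiplication by
$$\varphi_x=\prod_{e\in\mathrm{out}(x)}(1-p+pz_e)\quad\text{(SSM)},\qquad\varphi_x=\Big(\frac1{\deg x}\sum_{e\in\mathrm{out}(x)}z_e\Big)^2\quad\text{(Manna)}.$$
The relations $\varphi_x=1$ are those of Dhar's operator algebra [8, 16]. Their numerical solutions give the eigenfunctions used in [12, 4]. We use the relations directly, keeping track of $\ell^1$ errors.

Let $\mathcal S$ be the linear map sending $a^\sigma$ to the law of $\mathrm{Stab}(\sigma)$. Then $\|\mathcal Sf\|\le\|f\|$ and $Q^t(c,\cdot)=\mathcal S(a^c\bar a^t)$. For $k\in\mathbb Z_+^V$, we claim that
$$\Big\|\mathcal S\Big(a^\sigma\Big(\prod_x\varphi_x^{k_x}-1\Big)\Big)\Big\|\le2\,\mathbb P(u_\sigma\not\ge k). \tag{5}$$
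Indeed, execute the first $k_x$ instructions at each $x$, then stabilise with the remaining ones. By Lemma 1, the total number of topplings is the least stabilising vector that dominates $k$. On the event $u_\sigma\ge k$, this vector is $u_\sigma$.

A Laurent polynomial has *size at most $r$* if its norm is at most $e^r$ and each of its monomials $a^\tau$ has $|\tau|\le r$. Size bounds add under multiplication, and summing $N$ terms adds at most $\log N$. We write $f\equiv f'$, *with cost at most $r$*, if
$$f-f'=\sum_{x\in V}(\varphi_x-1)\nu_x$$
for Laurent polynomials $\nu_x$ of size at most $r$.

**Proposition 13.** *For every $K\ge1$ there is $C=C(K,D,p)$ with the following property. Let $s=CH^{-1/6}\log^2n$ and $t=\lceil(b+s)n\rceil$, and define the seminorm*
$$[\![f]\!]=\sup_{c\in\mathbb Z_+^V}\|\mathcal S(a^c\bar a^tf)\| .$$

1. *We have $[\![f]\!]\le\|f\|$ and $[\![a_xf]\!]\le[\![f]\!]$.*
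2. *If $f\equiv f'$ with cost at most $K\log^2n$, then $[\![f-f']\!]\le n^{-K}$.*
3. *If $f$ has size at most $K\log^2n$ and $0\le k_x\le KH^{-1/6}h(x)\log^2n$ for all $x$, then*
$$\Big[\!\!\Big[f\Big(\prod_xe^{k_x(\varphi_x-1)}-1\Big)\Big]\!\!\Big]\le n^{-K}.$$

*Proof.* The first claim is immediate. For the others, put $r=K\log^2n$, and let $K'$ be any constant. Since $H\ge1/D$, we can choose $C$ so that $s\sqrt H$, $s^2\sqrt H$ and $sH$ all exceed any given multiple of $\log^2n$.

Let $c\ge0$ and $|\tau|\le r$. Apply Lemma 12 to the negative part of $\tau$, and use the monotonicity in Lemma 1. For large $C$,
$$\mathbb P\big(u_{c+\tau+X}\not\ge sh/8\big)\le e^{-K'\log^2n}.$$
By (5) with $k=\alpha_x$, we get $[\![a^\tau(\varphi_x-1)]\!]\le2e^{-K'\log^2n}$. In the second claim, therefore, $[\![f-f']\!]\le2ne^{r-K'\log^2n}$. This is at most $n^{-K}$ when $K'$ is large.

The product in the third claim performs an independent Poisson$(k_x)$ number of topplings at each $x$. If $C\ge100K$, this number exceeds $sh(x)/8$ with probability at most $e^{-sH/10}$. By (5), the seminorm is at most $2e^r(e^{-K'\log^2n}+ne^{-sH/10})$, which is again at most $n^{-K}$ for large $K'$ and $C$. ∎

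Theorem 9 will follow if, for a suitable constant $K$, we find $t'=O(nH^{-1/6}\log^2n)$ such that
$$[\![\bar a^{t'}(a_y-1)]\!]\le\frac1{Dn^2}\qquad\text{for all }y\in V. \tag{6}$$
Indeed, every state $c$ is obtained from the empty state by adding at most $Dn$ grains. So (6) gives $\|Q^{t+t'}(c,\cdot)-Q^{t+t'}(0,\cdot)\|_{\rm TV}\le1/(2n)$, and hence $d(t+t')\le1/n$. Finally, $d$ is non-increasing, and the rounding in $t$ is harmless because $H\le n^2$.

### 4.4 Proof of Theorem 9 for the SSM

Let $\xi_e=z_e-1$, the signed measure recording the effect of moving one grain along $e$. We show that $\xi_e$ is congruent to a polynomial whose terms all contain at least two such factors. Random topplings make this polynomial moderately small, and repeated substitution makes it negligible.

**Step 1: the quadratic relation.** Write $\xi^A=\prod_{e\in A}\xi_e$. Expanding $\varphi_x=\prod_{e\in\mathrm{out}(x)}(1+p\xi_e)$ gives
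$$\frac{\varphi_x-1}p=\sum_{e\in\mathrm{out}(x)}\xi_e+R_x,\qquad R_x=\sum_{A\subseteq\mathrm{out}(x),\ |A|\ge2}p^{|A|-1}\xi^A .$$
Now $-a_x\sum_{e\in\mathrm{out}(x)}\xi_e$ is the Laplacian at $x$ of the function $y\mapsto a_y-1$, which vanishes at the sink. Applying $g$, we find
$$a_y-1=\sum_xg(y,x)\,a_x\Big(R_x-\frac{\varphi_x-1}p\Big)\qquad\text{for all }y\in V\cup\{0\}.$$
Take the difference of this identity across $e=(w,w')$ and divide by $a_w$. With cost $O(\log n)$,
$$\xi_e\equiv F_e:=a_w^{-1}\sum_x\Gamma(e,x)\,a_xR_x . \tag{7}$$

For each set $A$ occurring in some $R_x$, fix two distinct edges $e_A,e'_A\in A$, and let $A^\circ=A\setminus\{e_A,e'_A\}$. Define $F^{(1)}_e=F_e$ and
$$F^{(j+1)}_e=a_w^{-1}\sum_x\Gamma(e,x)\,a_x\sum_{A\subseteq\mathrm{out}(x),\ |A|\ge2}p^{|A|-1}\,\xi^{A^\circ}F_{e_A}F^{(j)}_{e'_A}. \tag{8}$$
By induction, $F^{(j)}_e$ has size $O(j\log n)$, and $\xi_e\equiv F_e^{(j)}$ with cost $O(j\log n)$. For the congruence, compare (7) with (8) and use
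$$\xi_{e_A}\xi_{e'_A}-F_{e_A}F^{(j)}_{e'_A}=(\xi_{e_A}-F_{e_A})\,\xi_{e'_A}+F_{e_A}\big(\xi_{e'_A}-F^{(j)}_{e'_A}\big).$$

**Step 2: smoothing.** Let $\theta=C_1H^{-1/6}\log n$, where $C_1$ is a large constant, and let $T=\lceil\theta n\rceil$. Define the probability measures
$$\Psi=\prod_xe^{\theta h(x)(\varphi_x-1)},\qquad\Phi=\bar a^T\Psi .$$
We claim that
$$\|F_e\Phi\|^2=O\Big((\theta^{-2}+\theta^{-3})\sum_x\frac{\Gamma(e,x)^2}{h(x)^2}\Big). \tag{9}$$

Under $\Psi$, the topplings at $x$ that move a single grain, along a given edge $f\in\mathrm{out}(x)$, occur a Poisson number $N_f$ of times. Its mean is
$$\lambda_x=\theta h(x)\,p(1-p)^{\deg x-1},$$
which is at least $1$ when $C_1$ is large. These counts are independent of each other and of all other topplings. Thus $\Psi$ is the product of $\mathbb E\prod_fz_f^{N_f}$ and another probability measure. Discarding the latter can only increase the norm in (9).

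Let $X'$ be an independent configuration of $T+1$ uniform grains. Comparing coefficients gives
$$\xi_f\,\mathbb E\big[z_f^{N_f}\big]=\mathbb E\Big[\Big(\frac{N_f}{\lambda_x}-1\Big)z_f^{N_f}\Big],\qquad a_x\bar a^T=\mathbb E\Big[\frac{nX'_x}{T+1}\,a^{X'}\Big].$$
It follows that
$$\|F_e\Phi\|\le\mathbb E\Big|\sum_x\Gamma(e,x)\frac{nX'_x}{T+1}Y_x\Big|,\qquad Y_x=\sum_{A\subseteq\mathrm{out}(x),\ |A|\ge2}p^{|A|-1}\prod_{f\in A}\Big(\frac{N_f}{\lambda_x}-1\Big).$$
The variables $Y_x$ are centred, independent of each other, and independent of $X'$. The terms of the sum over $x$ are therefore orthogonal. Moreover,
$$\mathbb EY_x^2=\sum_Ap^{2|A|-2}\lambda_x^{-|A|}\le2^D\lambda_x^{-2},\qquad\mathbb E\Big(\frac{nX'_x}{T+1}\Big)^2\le1+\frac1\theta .$$
Cauchy–Schwarz now proves (9).

**Step 3: contraction.** For $f:V\to\mathbb R_+$ and $j\ge1$, put
$$\|f\|_*^2=\max_y\sum_xg(y,x)f(x)^2,\qquad\varepsilon_j(x)=\max_{e\in\mathrm{out}(x)}\|F_e^{(j)}\Phi^j\| .$$
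We apply (9) and Lemma 2(3), followed by parts (1) and (2) of that lemma:
$$\|\varepsilon_1\|_*^2=O\Big((\theta^{-2}+\theta^{-3})\max_y\sum_x\frac{g(y,x)g(x,x)}{h(x)^2}\Big)=O\Big(\frac{\theta^{-2}+\theta^{-3}}{\sqrt H}\Big)=O\Big(\frac1{C_1^2\log^2n}\Big).$$
Next, multiply (8) by $\Phi^{j+1}$. Assign one factor $\Phi$ to $F_{e_A}$ and the other $j$ to $F^{(j)}_{e'_A}$. Since $\|\xi_f\|\le2$, we get
$$\|F^{(j+1)}_e\Phi^{j+1}\|\le4^D\sum_x|\Gamma(e,x)|\,\varepsilon_1(x)\varepsilon_j(x).$$
By Cauchy–Schwarz, $\|g(\varepsilon_1\varepsilon_j)\|_\infty\le\|\varepsilon_1\|_*\|\varepsilon_j\|_*$. Lemma 2(4) therefore gives
$$\|\varepsilon_{j+1}\|_*\le2\cdot4^D\sqrt{1+\log n}\;\|\varepsilon_1\|_*\|\varepsilon_j\|_* .$$
Fix $C_1$ so large that the coefficient of $\|\varepsilon_j\|_*$ is at most $1/2$. Then $\|\varepsilon_j\|_*\le2^{-j}$. Since $g(x,x)\ge1/D$, we conclude that $\varepsilon_j(x)\le\sqrt D\,2^{-j}$ for all $x$.

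**Step 4: conclusion.** Choose $m=O(\log n)$ with $\sqrt D\,2^{-m}\le1/(3Dn^3)$, and let $t'=mT=O(nH^{-1/6}\log^2n)$. Then
$$\bar a^{t'}\xi_e=\bar a^{t'}\big(\xi_e-F^{(m)}_e\big)+\bar a^{t'}F^{(m)}_e(1-\Psi^m)+F^{(m)}_e\Phi^m .$$
The size of $F^{(m)}_e$ and the cost of $\xi_e\equiv F_e^{(m)}$ are $O(\log^2n)$, and $m\theta=O(H^{-1/6}\log^2n)$. So Proposition 13 applies for a large constant $K$, and gives
$$[\![\bar a^{t'}\xi_e]\!]\le2n^{-K}+\sqrt D\,2^{-m}\le\frac1{Dn^3}.$$
Finally, $1-a_y$ is the sum of $a_w\xi_e$ over the edges $e=(w,w')$ of a simple path from $y$ to the sink. There are at most $n$ such edges, which proves (6). ∎

### 4.5 Proof of Theorem 9 for the Manna model

Here $\varphi_x=\psi_x^2$, where $\psi_x=\frac1{\deg x}\sum_{e\in\mathrm{out}(x)}z_e$ is the half-toppling used in [15, 3, 4]. This factorisation allows a shorter argument. Put $\iota_x=(1-\psi_x)/2$, so that $\iota_x^2\equiv\iota_x$. The Laplacian of $y\mapsto a_y-1$ at $x$ is $2\deg(x)\,a_x\iota_x$, and so
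$$a_y-1=2\sum_xg(y,x)\deg(x)\,a_x\iota_x. \tag{10}$$
Let $m$ be a large constant multiple of $\log n$, rounded up.

For adjacent $x,y\in V$, put $\omega=(1-\psi_x\psi_y)/2$. Then $\omega^2\equiv\omega$ and
$$\iota_x-\iota_y\equiv\psi_y\omega\equiv\psi_y\omega^m.$$
A move from $x$ to $y$ cancels a move from $y$ to $x$. The probability measure $\psi_x\psi_y$ thus gives mass at least $D^{-2}$ to the monomial $1$, and $\|\omega\|\le1-D^{-2}$.

Now sum along paths in $G[V]$. For all $x,y\in V$, the difference $\iota_y-\iota_x$ is congruent to a polynomial of norm at most $n(1-D^{-2})^m\le1/(2D)$. Multiplying by $a_x$ and averaging over $x$, we obtain
$$\bar a\,\iota_y\equiv W_y,\qquad\text{where}\quad\Big\|W_y-\frac1n\sum_xa_x\iota_x\Big\|\le\frac1{2D}.$$
The size of $W_y$ and the cost of this congruence are $O(\log n)$.

We have $\frac1n\sum_xa_x\iota_x=(\bar a-\bar a')/2$, where $\bar a'=\frac1n\sum_xa_x\psi_x$ is a probability measure. Every vertex of $V$ has a neighbour in $V$, so $\bar a'\ge\bar a/D$ coefficientwise. Hence $\|(\bar a-\bar a')/2\|\le1-1/D$, and $\|W_y\|\le1-1/(2D)$. With cost $O(\log^2n)$,
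$$\bar a^m\iota_y\equiv(\bar a\,\iota_y)^m\equiv W_y^m .$$
By (10), Proposition 13 and the bound $h\le n^2$,
$$[\![\bar a^m(a_y-1)]\!]\le2Dn^2\Big(n^{-K}+\Big(1-\frac1{2D}\Big)^m\Big).$$
Choose the constant in $m$, and then $K$, large enough. This gives (6) with $t'=m$, and completes the proof of Theorem 9. ∎

## 5 Conclusion and future perspectives

We have expressed the steady state of the SSM and of the Manna model on any graph through a randomised burning algorithm (Theorem 5). We have also shown that both models mix in linear time on balls and tori of every dimension (Theorem 9 and Corollary 10).

We have not proved cutoff, except for the SSM in dimension one. We expect it to occur on balls and tori at time $\rho n$, where $\rho$ is the limiting stationary density. The maximal density $b$ enters our proof only through Lemma 12. An analogue of that lemma for the chain at any density above $\rho$ would give the corresponding upper bound.

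On a cube with the sink along its whole boundary, $H$ is small because of the corners, and Theorem 9 does not give a linear bound. It would be interesting to treat this case, and to decide whether $O(n\log n)$ steps suffice on all graphs of bounded degree.

Finally, Theorem 5 turns questions about the steady state into questions about independent coin flips, although $\beta(c)$ need not have a closed form. On complete graphs, natural next targets are the fluctuations in Corollary 8 and the law of the avalanche size.
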